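\documentclass[letterpaper,twocolumn,prl,aps,amsmath,amssymb,floatfix]{revtex4-1}
\newcommand{\gin}{\gamma_{\mathrm{in}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tS}{\tilde\Sigma}

\begin{document}
\title{Optimal purity scaling of driven giant atoms in phononic circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a driven giant atom can hold an equal superposition, without Born, Markov, or secular approximations. For a qubit with intrinsic decay rate $\gin$, whose drive and phonon coupling are limited to a rate $\Lambda$, the smallest steady-state infidelity over all passive linear circuits is of order $(\gin/\Lambda)^{2/3}$. An exponentially tapered transducer attains this order, whereas two coupling points cannot do better than order $(\gin/\Lambda)^{1/2}$. A recent two-point lithium niobate device showed a purity of about 0.75 under strong driving. We prove that no drive or coupling strength can raise its purity on the Bloch equator to 0.88, and that with the same losses the tapered design exceeds 0.94 at a Rabi frequency of 50\,MHz. All results are analytical and concern a two-level qubit at zero temperature.
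\end{abstract}
\maketitle

A suitably shaped environment can prepare quantum states and keep them in place~\cite{Poyatos}. An early example is dressed-state pumping: when the vacuum accepts one sideband of the Mollow triplet more readily than the other, a driven atom accumulates in one dressed state~\cite{Lewenstein,Zhu}. Superconducting circuits have turned this effect into a method of stabilizing qubit superpositions, using driven cavities~\cite{Murch}, parametric couplers~\cite{Lu}, and photonic crystals~\cite{Harrington}.

Quantum acoustics suits this method because slow sound gives sharp spectral features on a small chip. An interdigital transducer (IDT) makes a qubit into a giant atom, whose decay spectrum is set by the layout of its coupling points~\cite{Gustafsson,Kockum,GuoL,Andersson}. Kitzman \emph{et al.} reached a purity of 0.85 with surface acoustic waves and a detuned drive~\cite{Kitzman}. Xiao \emph{et al.} coupled a transmon to a lithium niobate waveguide at two points, with delay $T=125$\,ns, amplitude transmittance $\beta=0.78$, and intrinsic decay rate $\gin/2\pi=0.07$\,MHz. They observed a purity of about 0.75 under strong driving~\cite{Xiao}. Related work has since addressed entanglement, stabilized with giant atoms~\cite{Almanakly} or with filtered Mollow sidebands~\cite{Gigon}.

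How far the purity can be raised is less clear. The usual dressed-state master equation predicts a nearly pure state once the ratio of the two sideband rates is large~\cite{Harrington,Kitzman,Giorgi}. At fixed $\gin$, however, a large ratio requires strong coupling, where that equation fails. The device of Ref.~\cite{Xiao} is already non-Markovian. Numerical methods exist for this regime~\cite{Grimsmo,Pichler}, and Ask and Johansson found numerically that delayed feedback produces steady states outside the Markovian set~\cite{Ask,Cilluffo}. To our knowledge, neither a nonperturbative bound on these states nor the best performance over all layouts has been established.

In this Letter, we derive three results from the exact equations of motion. The first is a ceiling on the purity of every two-point giant atom. The second is a guarantee for a tapered giant atom, which exceeds the ceiling of the device of Ref.~\cite{Xiao} with the same losses and needs no resonator. The third shows that the error of the tapered design is optimal up to a constant factor, and that no two-point layout has the same scaling.

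We work in the frame of a monochromatic drive with complex Rabi frequency $\Omega$ and detuning $\Delta$. With $\hbar=1$,
\begin{equation}
H=H_q+\int\!\frac{d\nu}{2\pi}\,\nu\, b_\nu^\dagger b_\nu+\sigma_+\Phi+\Phi^\dagger\sigma_- ,
\label{H}
\end{equation}
where $H_q=\Delta\sigma_+\sigma_-+(\Omega\sigma_++\Omega^*\sigma_-)/2$, $\Phi=\int\frac{d\nu}{2\pi}\sqrt{J(\nu)}\,b_\nu$, and $[b_\nu,b^\dagger_{\nu'}]=2\pi\delta(\nu-\nu')$. The bath starts in vacuum and the qubit in any state. The circuit enters through its memory kernel $K(t)$, $t\ge0$, which may contain delta functions. The self-energy is $\Sigma(\nu)=\int_0^\infty K(t)e^{i\nu t}dt$, and $J=2\re\Sigma$ is the golden-rule decay rate. Intrinsic decay is included in $J$, so $J\ge\gin>0$. Two pointlike IDTs give
\begin{equation}
\Sigma=k_0+k_1e^{i(\varphi+\nu T)},\quad k_0=\frac{\gin+\gamma}{2},\quad k_1=\frac{\gamma\beta}{2},
\label{two}
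\end{equation}
which is the model of Ref.~\cite{Xiao}, with IDT coupling strength $\gamma$. For a general circuit we measure the available rates by
\begin{equation}
\Lambda=\max\Big\{|\Omega|,\ \int_0^\infty|K(t)|\,dt\Big\}.
\end{equation}
Thus $|\Sigma|\le\Lambda$ in the closed upper half plane. Any coupling points, delays, losses, and passive linear resonators are allowed, provided $\Lambda$ is finite.

The target is $|+\rangle$, where $|\pm\rangle=(|e\rangle\pm|g\rangle)/\sqrt2$. Other equatorial states follow by changing the drive phase. Expectation values are long-time averages, and so equal the steady-state values whenever a steady state is reached. We write $(x,y,z)$ for the Bloch vector, $\mathcal P=(1+x^2+y^2+z^2)/2$ for the purity, and $p=(1-x)/2$ for the infidelity.

Our first result concerns two coupling points. Choose the phase so that $y=0$ and $x\ge0$, and let $\beta_*=k_1/k_0\le\beta$. For all $\Omega$, $\Delta$, $\gamma$, $\varphi$, and $T$,
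\begin{equation}
(1-\beta_*^2)\,\chi^2\le4\beta_*^2\,x^2(1+z)(1-\mathcal P),
\label{ceiling}
\end{equation}
where $\chi=x^2+2z(1+z)$. At $\beta_*=0$ this is the Markovian ellipse $\chi=0$. On the equator it gives $\mathcal P\le(1+3\beta_*^2)/(2+2\beta_*^2)$, which is below 0.879 for $\beta=0.78$. We also show below that the coherence $x$ then stays under 0.93 at every latitude.

Our second result concerns one long IDT with graded finger overlap. Such grading is standard in acoustic filters~\cite{Morgan}, and an exponential profile was used in Ref.~\cite{GuoS} to study spontaneous emission. Choose a dressed-state splitting $E$ and set
\begin{equation}
u=(\gin/E)^{1/3},\qquad g=0.4\,uE .
\end{equation}
Assume $u\le0.112$ and $g>2\kappa$, where $\kappa$ is the amplitude attenuation rate of the waveguide. Match the finger period to the frequency $E$ above the drive. Let the coupling per unit length fall as $e^{-(g-\kappa)t'}$, where $t'\in[0,T_a]$ is position measured in travel time. As in Eq.~(\ref{two}), each pair of points separated by a delay $t$ contributes to $K(t)$, here with the factor $e^{-(\kappa+iE)t}$. Summing over pairs and fixing the overall coupling gives the acoustic part of the kernel,
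\begin{equation}
K_a(t)=4g^2e^{-(g+iE)t}\big[1-e^{-2(g-\kappa)(T_a-t)}\big]
\label{taper}
\end{equation}
for $t<T_a$, and zero afterwards. Take $T_a$ long enough that
\begin{equation}
\eta\equiv4g^2e^{-gT_a}\Big(\frac1g+\frac1{g-2\kappa}\Big)\le\frac{\gin}{500},
\label{eta}
\end{equation}
and drive with $\Delta=0$ and $\Omega=-E+4ig^2/(g+iE)$. Then
\begin{equation}
p\le\frac94\Big(\frac{\gin}{E}\Big)^{2/3},\qquad |z|\le0.04 .
\label{upper}
\end{equation}
Here $0.99E\le|\Omega|\le E$ and $\int|K|dt\le4g+\gin/2<0.2E$, so $\Lambda\le E$. Table~\ref{tab} evaluates Eq.~(\ref{upper}). It attributes the whole measured transmission loss to propagation, which gives $\kappa=-(\ln0.78)/(125\,\mathrm{ns})\approx2\pi\times0.316$\,MHz.

\begin{table}[b]
\caption{\textbf{Steady-state purity and coherence.} The first row is the strong-drive observation of Ref.~\cite{Xiao}. The second is the ceiling for $\beta=0.78$ at any drive and coupling, with the purity taken on the equator. The others follow from Eq.~(\ref{upper}). The last row assumes a better qubit.}
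\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Layout & $\gin/2\pi$ & $E/2\pi$ & $T_a$ & $\mathcal P$ & $x$\\
 & (kHz) & (MHz) & ($\mu$s) & & \\ \hline
Two points & 70 & & & $\approx0.75$ & \\
Two points & any & any & & $<0.879$ & $<0.930$\\
Tapered & 70 & 50 & 0.85 & $>0.945$ & $>0.943$\\
Tapered & 70 & 100 & 0.56 & $>0.965$ & $>0.964$\\
Tapered & 5 & 50 & 2.5 & $>0.990$ & $>0.990$
\end{tabular}
\end{ruledtabular}
\end{table}

Our third result is that every circuit described by Eq.~(\ref{H}) obeys
\begin{equation}
p\ge\min\Big\{10^{-4},\ \Big(\frac{\gin}{600\Lambda}\Big)^{2/3}\Big\},
\label{lower}
\end{equation}
while every two-point circuit, even with a lossless waveguide, obeys
\begin{equation}
p\ge\min\Big\{10^{-4},\ \frac1{190}\Big(\frac{\gin}{\Lambda}\Big)^{1/2}\Big\}.
\label{lower2}
\end{equation}
At fixed $\gin$ and $\kappa$, the conditions for Eq.~(\ref{upper}) hold for all large $E$. Equations~(\ref{upper}) and (\ref{lower}) therefore fix the optimal exponent at $2/3$. Intuitively, repumping at a rate $g$ leaves an error $\sim\gin/g$, while the same coupling virtually excites the wrong dressed state with probability $\sim(g/E)^2$. A similar balance limits the sideband cooling of oscillators~\cite{Marquardt,Dobrindt}. The proofs below do not rely on this picture.

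All three proofs start from the same exact relations. Let $\Psi$ be the initial state, purified if necessary. For a Heisenberg operator $\mathcal O$, write $\mathcal O\Psi$ for the vector-valued function $t\mapsto\mathcal O(t)\Psi$. Such functions carry the inner product
\[
(v,v')=\lim_{t\to\infty}\frac1t\int_0^t\langle v(t')|v'(t')\rangle\,dt',
\]
with a Banach limit understood if the ordinary limit does not exist. Time translation is unitary in this inner product. Its generator $\nu=i\partial_t$ is self-adjoint, and convolution with $K$ acts as $\Sigma(\nu)$. The input field annihilates $\Psi$, so integrating the bath equations~\cite{Gardiner} gives
\begin{equation}
\Phi\Psi=-i\Sigma\,\sigma_-\Psi .
\label{io}
\end{equation}
The average of $d\av{\mathcal O}/dt$ vanishes for any qubit operator, that is,
\begin{align}
0={}&i\av{[H_q,\mathcal O]}+\big([\mathcal O^\dagger,\sigma_-]\Psi,\,\Sigma\sigma_-\Psi\big)\nonumber\\
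&+\big(\Sigma\sigma_-\Psi,\,[\mathcal O,\sigma_-]\Psi\big).
\label{stat}
\end{align}
Define $\tau=|+\rangle\langle-|$ and $n=\tau^\dagger\tau$, so that $p=\av n$ and
\begin{equation}
M\equiv2\sigma_--1=\tau-\tau^\dagger-2n,\qquad \sigma_z=\tau+\tau^\dagger .
\label{M}
\end{equation}
Let $\Pi$ project onto the complement of the constant function $\Psi$. The dipole fluctuation is $\ell=\Pi\sigma_-\Psi=(\sigma_--s)\Psi$, where $s=\av{\sigma_-}$.

To prove the ceiling, take $\mathcal O=x\sigma_x+z\sigma_z$ in Eq.~(\ref{stat}). This operator commutes with the averaged qubit state, so both the drive term and the mean dipole drop out. What remains is
\begin{equation}
\re(d,\Sigma\ell)=0,\qquad d=(x\sigma_z-2z\sigma_-)\Psi .
\label{balance}
\end{equation}
Pauli algebra gives $(d,\ell)=-\chi/2$, $4\|\ell\|^2=2+2z-x^2$, and $\|d\|^2=x^2(1+2z)+2z^2(1+z)$. Hence
\[
4\|d\|^2\|\ell\|^2=\chi^2+4x^2(1+z)(1-\mathcal P).
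\]
The delayed term of Eq.~(\ref{two}) is $k_1$ times a unitary, so Eq.~(\ref{balance}) implies $k_0|\chi|/2\le k_1\|d\|\|\ell\|$. Squaring gives Eq.~(\ref{ceiling}).

For the bound on the coherence, suppose $\beta_*\le0.78$ and $x\ge0.93$. Then $|z|<0.37$, and $(1+z)^{-1/2}\ge1-z/2$ gives $\chi/(x\sqrt{1+z})\ge0.93-1.7|z|>0$. Equation~(\ref{ceiling}) now requires
\[
1-x^2\ge z^2+0.32\,(0.93-1.7|z|)^2\ge0.143,
\]
which contradicts $1-x^2<0.136$.

We turn to the tapered giant atom. The kernel (\ref{taper}) differs from $4g^2e^{-(g+iE)t}$ by at most $\eta$ in $L^1$ norm. That exponential is the kernel of a single mode of frequency $E$, coupling $2g$, and amplitude damping rate $g$. Replacing a vacuum bath by a damped mode with the same kernel leaves the qubit dynamics exactly unchanged~\cite{Garraway,Tamascelli}. The rest of $J$ is at least $\gin-2\eta>0$, so it defines a second, independent vacuum bath. Write the mode operator as $b-ig/(g+iE)$. With the chosen drive, the qubit and mode then have the Hamiltonian
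\begin{equation}
H_0=E(n+b^\dagger b)+gV,\qquad V=M^\dagger b+b^\dagger M,
\end{equation}
and the dissipators $2g\mathcal D[b]$ and $\gin\mathcal D[\sigma_-]$, where $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. By the argument leading to Eq.~(\ref{stat}), the finite length adds to $d\av{\mathcal O}/dt$ a term of modulus at most
\begin{equation}
\eta\big(\|[\mathcal O,\sigma_-]\Psi\|+\|[\mathcal O^\dagger,\sigma_-]\Psi\|\big).
\label{err}
\end{equation}
We now combine stationarity with positivity of the state, in the spirit of steady-state bootstrap methods~\cite{Robichon}. The mode is damped and has a bounded source, so its occupation is bounded and the time derivatives used below average to zero. Set $m=\av{b^\dagger b}$, $\epsilon=g/E=0.4u$, and $\delta=\gin/g=2.5u^2$. The adjoint of $\mathcal D[\sigma_-]$ maps
\[
n\mapsto\frac{1-2n}{4},\quad M\mapsto-\frac{M+1}{2},\quad
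\tau\mapsto\tau'\equiv-\frac{2+3\tau+\tau^\dagger}{4}.
\]

Energy balance bounds the phonon number. Stationarity of $H_0$ reads
\[
2gEm=\frac{\gin E}{4}(1-2p)-g^2\av V-\frac{\gin g}{2}\av{V+b+b^\dagger},
\]
with a correction (\ref{err}) of at most $\eta(E+4g\sqrt m)$. Since $\delta\le0.0314$,
\begin{equation}
m\le0.126\,\delta+1.016\,\epsilon|\av{M^\dagger b}|+0.016\,\epsilon\sqrt m .
\label{m1}
\end{equation}
Using $\|M\|=1+\sqrt2<2.42$, we obtain the preliminary bound $\sqrt m\le1.25u\le0.14$. To sharpen it, use stationarity of $\tau$ and $\tau b$:
\begin{align*}
iE\av\tau&=ig\av{Y_1b+b^\dagger Y_2}+\gin\av{\tau'},\\
(g+2iE)\av{\tau b}&=ig\av{1-n+2\tau+Y_1b^2+b^\dagger Y_2b}\\
&\quad+\gin\av{\tau'b}.
\end{align*}
Each equation has a correction of at most $2.42\eta$. The operators $Y_1=2n-1+2\tau$ and $Y_2=1-2n+2\tau$ have norm below 2.42, and $\|\tau'\|<1.1$. Also $|\av{Y_1b^2}|\le2.42\sqrt{m(m+1)}$. It follows that
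\begin{align}
|\av\tau|&\le\epsilon\,(4.84\sqrt m+0.035),\label{tau}\\
|\av{\tau b}|&\le(\epsilon/2)(1.004+3.26\sqrt m).\nonumber
\end{align}
Moreover, $\|(\tau-2n)\Psi\|^2=5p$ gives $|\av{M^\dagger b}|\le|\av{\tau b}|+\sqrt{5pm}$. In the variables $X=\sqrt m/u$ and $Y=\sqrt p/u$, Eq.~(\ref{m1}) becomes
\begin{equation}
X^2\le0.397+0.037X+0.102XY .
\label{X}
\end{equation}

Next we bound $p$ by the phonon number. Label the lowest qubit--mode states as $G=|+,0\rangle$, $A=|-,0\rangle$, $B=|+,1\rangle$, $C=|-,1\rangle$, $D=|+,2\rangle$, and $F=|-,2\rangle$. No truncation is made. Let $\rho$ be the averaged state and $P_j=\rho_{jj}$. Since $VA=B-2C$ and $VB=A-\sqrt2F$, stationarity of $\im\rho_{AB}$ and of $P_B$ gives
\begin{align*}
P_A={}&P_B+\re(\sqrt2\rho_{AF}-2\rho_{CB})\\
&+\im(\rho_{AB}-2\sqrt2\rho_{CD})\\
&+\tfrac{\delta}{4}\im(3\rho_{AB}+2\rho_{AC}+2\rho_{GB}+\rho_{GC}),\\
\im\rho_{AB}={}&P_B-2P_D+\sqrt2\im\rho_{FB}+\tfrac\delta8(P_B-P_C).
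\end{align*}
The two corrections total at most $3\eta/g\le0.006\,\delta$. Put $r_j=\sqrt{P_j}$ for $j=A,B,C$ and $r_j=\sqrt{2P_j}$ for $j=D,F$. Insert the second identity into the $\delta$-independent part of the first. With $|\rho_{jk}|^2\le P_jP_k$ and $2r_Cr_D-r_D^2\le r_C^2$, this yields
\begin{equation}
0\le-r_A^2+2r_B^2+2r_Br_C+r_C^2+(r_A+r_B)r_F+\delta\,\mathcal E,
\label{quad}
\end{equation}
where $\mathcal E=0.56\sqrt m+0.91\sqrt{pm}+m/8+0.006$.

Let $m'$ be the part of $m$ due to states with three or more phonons. Then $m\ge r_B^2+r_C^2+r_F^2+m'$ and $p\le r_A^2+r_C^2+r_F^2/2+m'/3$. Add 1.2 times Eq.~(\ref{quad}) to the last inequality, and use
\begin{gather*}
1.2r_Ar_F\le0.2r_A^2+1.8r_F^2,\qquad 2.4r_Br_C\le r_B^2+1.44r_C^2,\\
1.2r_Br_F\le0.3r_B^2+1.2r_F^2 .
\end{gather*}
The result is $p\le3.7m+1.2\,\delta\mathcal E$, which implies $Y^2\le3.705X^2+0.189X+0.035XY+0.018$. Since $0.035XY\le0.035X^2+0.009Y^2$,
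\begin{equation}
Y^2\le3.78X^2+0.191X+0.019 .
\label{Y}
\end{equation}
If $X\ge0.74$, Eq.~(\ref{Y}) gives $Y\le2.02X$, and dividing Eq.~(\ref{X}) by $X^2$ gives the contradiction $1\le0.99$. Hence $X<0.74$ and $Y^2<9/4$. Equation~(\ref{tau}) then gives $|z|\le2|\av\tau|\le0.04$. This proves Eq.~(\ref{upper}).

It remains to prove the lower bounds, for which we may assume $p\le10^{-4}$. Then $|z|\le0.02$ and $0.24\le\|\ell\|^2\le1$. The main tool is that every bath mode commutes with the qubit at equal times. For a function $q(\nu)$, let $f(\nu)$ be its causal part, obtained by restricting the kernel $\int\frac{d\nu}{2\pi}q\,e^{-i\nu t}$ to $t>0$. This kernel is integrable in both applications below. Define
\[
Q=\int\!\frac{d\nu}{2\pi}\frac{q\,b_\nu}{\sqrt J}+if(0)s,\qquad N^2=\int\!\frac{d\nu}{2\pi}\frac{|q|^2}{J}.
\]
As in Eq.~(\ref{io}), $Q\Psi=-if\ell$. Since $[Q,Q^\dagger]=N^2$ and $[Q,\tau]=0$,
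\[
|(\tau^\dagger\Psi,f\ell)|=|(Q^\dagger\Psi,\tau\Psi)|\le\sqrt p\,(\|f\ell\|+N).
\]
By Eq.~(\ref{M}), $2\ell=\Pi(\tau-2n)\Psi-\Pi\tau^\dagger\Psi$, and the first term has norm at most $\sqrt{5p}$. Because $f\ell$ is orthogonal to $\Psi$, we conclude that
\begin{equation}
|(\ell,f\ell)|\le\sqrt p\,\big(2\|f\ell\|+N/2\big).
\label{key}
\end{equation}
We apply Eq.~(\ref{key}) twice. The first application shows that a nearly pure qubit has a narrow fluorescence line. The second shows that intrinsic decay prevents the line from being too narrow.

Let $\Omega'=\Omega-2i\Sigma(0)s$, so that $|\Omega'|\le2\Lambda$. Set $\nu_0=\Delta+\re\Omega'$, $\xi=\nu-\nu_0$, and $R=16\Lambda$. Write $\Sigma(\nu_0+iR)=\Gamma+iS$ with $\Gamma$ and $S$ real, and define
\[
\tS=\Sigma-iS,\qquad W=\|\xi\ell\|,\qquad Z=\|\tS\ell\|.
\]
Here $W$ measures the linewidth, and $|\tS|\le2\Lambda$. The vector $h=\Pi(\tau-n)\Psi$ has norm at most $\sqrt{2p}$. Equation~(\ref{M}) gives $\Pi\sigma_z\Psi=2(h-\ell)$ and $\Pi\sigma_z\ell=(2s-1)\ell-2sh$. Apply the Heisenberg equation $i\dot\sigma_-=\Delta\sigma_--\sigma_z(\Omega/2+\Phi)$ to $\Psi$ and project with $\Pi$:
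\[
(\nu-\Delta-\Omega')\ell=-\Omega'h+i\Pi\sigma_z\tS\ell-S\,\Pi\sigma_z\ell .
\]
The left side has norm at least $W$. With $|s|\le1/2$ and $|2s-1|\le2\sqrt p$, we get
\begin{equation}
W\le Z+7\Lambda\sqrt p\le2.07\Lambda .
\label{W}
\end{equation}

For the first application, let $w=R/(R-i\xi)$ and choose
\begin{align*}
q&=J\,(2\Lambda-\tS+\tS^*)\,w\\
&=(2\Lambda\tS-\tS^2)\,w+(2\Lambda\tS^*+\tS^{*2})\,w .
\end{align*}
The first term is causal. In the second, the bracket is analytic and bounded in the lower half plane, so only the pole of $w$ contributes to the causal part. Therefore
\[
f=(2\Lambda\tS-\tS^2+2\Lambda\Gamma+\Gamma^2)\,w .
\]
The Poisson formula gives $\int\frac{d\nu}{2\pi}J|w|^2=R\Gamma$, so $N^2\le320\Lambda^3\Gamma$. Since $0\le\re\tS\le\Lambda$, the function $2\Lambda\tS-\tS^2$ has real part at least $|\tS|^2$. Its modulus is at most $4\Lambda|\tS|$. Also $|w-1|\le|\xi|/R$ and $\re(\ell,w\ell)\ge\|\ell\|^2-W^2/R^2\ge0.22$. These facts give
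\begin{align*}
\re(\ell,f\ell)&\ge Z^2-ZW/4+0.22\,(2\Lambda\Gamma+\Gamma^2),\\
\|f\ell\|&\le4\Lambda Z+2\Lambda\Gamma+\Gamma^2 .
\end{align*}
Inserting them into Eq.~(\ref{key}) and using Eq.~(\ref{W}), we find
\[
0.75Z^2+0.4\Lambda\Gamma\le\Lambda\sqrt p\,\big(9.75Z+9\sqrt{\Lambda\Gamma}\big).
\]
By the Cauchy--Schwarz inequality, the left side is at most $330\Lambda^2p$. Thus $Z\le21\Lambda\sqrt p$ and
\begin{equation}
W\le28\Lambda\sqrt p,\qquad\Gamma\le825\Lambda p .
\label{narrow}
\end{equation}

For the second application, take $q=f=\gin/(\mu-i\xi)$ with any $\mu>4W$. Because $J\ge\gin$, we have $N^2\le\gin/2\mu$. Also $\|f\ell\|\le\gin/\mu$ and $\re(\ell,f\ell)\ge(0.24-1/16)\gin/\mu$. Equation~(\ref{key}) then gives $\gin\le5.1\mu p$. Letting $\mu\to4W$ and using Eq.~(\ref{narrow}) yields $\gin\le600\Lambda p^{3/2}$, which proves Eq.~(\ref{lower}).

For two coupling points, the second bound in Eq.~(\ref{narrow}) gives more. Choose the phase so that $y=0$, which can only lower $p$. Then $\chi\ge0.959$ and $1-\mathcal P\le2p$. If $RT\ge1$, Eq.~(\ref{two}) gives $\Gamma\ge k_0/2$, and Eq.~(\ref{ceiling}) gives $\gin/2k_0\le1-\beta_*^2\le9p$. Hence $\gin\le36\Gamma p$.

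If $RT<1$, then $\Gamma\ge k_1(1-e^{-RT})\ge8\Lambda k_1T$. Write $\Sigma\ell=\zeta\ell+v$ with $v$ orthogonal to $\ell$. Then $\re\zeta\ge\gin/2$ and
\[
\|v\|\le\|[\Sigma-\Sigma(\nu_0)]\ell\|\le k_1TW\le3.5\,\Gamma\sqrt p .
\]
Since $d=2xh-2(x+z)\ell$, Eq.~(\ref{balance}) reads $\chi\re\zeta=4x\re(h,v)$, which gives $\gin\le42\Gamma p$. In both cases $\gin\le42\times825\,\Lambda p^2$, and Eq.~(\ref{lower2}) follows.

In conclusion, holding an equal superposition with a small error $p$ by a constant drive and a passive linear bath requires rates of order $\gin p^{-3/2}$. A tapered giant atom achieves this order, while two coupling points need at least order $\gin p^{-2}$. With the losses reported in Ref.~\cite{Xiao}, the tapered design has a purity above 0.945 at a 50\,MHz drive. Its coherence exceeds what that two-point device can reach at any drive or coupling strength.

These are predictions for the model (\ref{H}) and await an experimental test. The model omits pure dephasing, thermal phonons, and higher transmon levels. Equation~(\ref{taper}) also neglects finger reflections and dispersion. The 50\,MHz design is about 3.1\,mm long at a group velocity of 3600\,m/s, and we have assumed that such an IDT does not raise $\gin$. The constants are not optimized. In particular, Eqs.~(\ref{lower}) and (\ref{lower2}) constrain exponents but are numerically weak at present parameters, where they do not exclude a competitive two-point device with much smaller transmission loss. Beating the exponent $2/3$ requires a resource outside Eq.~(\ref{H}), such as parametric coupling~\cite{Lu}, a squeezed input, or a third atomic level.

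\end{document}
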